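\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
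\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform distribution along primes in very short intervals]{Uniform distribution of subpolynomial functions along primes in almost all very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a function of polynomial growth from a Hardy field, and let $H=o(X)$ satisfy $H/\log^2X\to\infty$. We prove unconditionally that $u$ is uniformly distributed mod $1$ over the primes in almost all intervals at scale $H$ exactly when this holds over the integers, and we characterize this property in terms of $u'$. Earlier unconditional results required $H$ to be a power of $X$, even for $u(x)=\alpha x$. We give applications to blocks of consecutive primes and to the joint distribution of $n$ and $p_n$, and we answer a question of Bergelson, Kolesnik and Son on Benford's law.
\end{abstract}

\maketitle

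\section{Introduction}

Our aim is to localize the criterion of Bergelson, Kolesnik and Son for uniform distribution along the primes (Theorem \ref{thm:old} below) to intervals whose length is just beyond $\log^2x$. This leads to new results on blocks of consecutive primes, and on sequences that involve both the $n$-th prime $p_n$ and its index $n$.

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions which contains the derivative of each of its elements. We write $\mathbf U$ for the set of germs that lie in some Hardy field, and call $u\in\mathbf U$ \emph{subpolynomial} if $u(x)\ll x^C$ for some $C$. Here $f\ll g$ means $f=O(|g|)$, and $f\prec g$ means $f/g\to0$. The set of primes is $\cP$.

\begin{Theorem}[\cite{Bos94}, \cite{BKS19}]\label{thm:old}
Let $u\in\mathbf U$ be subpolynomial. Each of the sequences $(u(n))$ and $(u(p_n))$ is uniformly distributed mod $1$ if and only if $|u(x)-q(x)|/\log x\to\infty$ for every $q\in\Q[x]$.
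\end{Theorem}

In \cite[Theorem 1.6]{BKS25} this was extended to averages with non-increasing weights $W'(n)$, with $\log W(x)$ in place of $\log x$. By L'Hospital's rule the condition then reads $H|u'-q'|\to\infty$, where $H=W/W'$ is the effective length of the averaging window. For these weights $H\gg x$. It is natural to ask how short the window can be made before the primes cease to behave like the integers.

\begin{Definition}\label{def}
Let $A\subset\N$ and $H=H(X)$. We say that $u$ is \emph{uniformly distributed mod $1$ along $A$ at scale $H$} if, for every interval $J\subset[0,1)$ and every fixed $0<\lambda\le1$,
\begin{equation}\label{eq:def}
\int_X^{2X}\Big|\sum_{n\in A\cap(x,x+\lambda H]}\big(1_J(\{u(n)\})-|J|\big)\Big|\,dx
=o\Big(\int_X^{2X}|A\cap(x,x+\lambda H]|\,dx\Big)\qquad(X\to\infty).
\end{equation}
\end{Definition}

Thus the proportions are asymptotically correct in every short interval, apart from intervals that together carry a vanishing share of $A$. Our main result is the following.

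\begin{Theorem}\label{thm:main}
Suppose that $H/\log^2X\to\infty$ and $H=o(X)$. If $u\in\mathbf U$ is subpolynomial, then these conditions are equivalent:
\begin{enumerate}
\item $u$ is uniformly distributed mod $1$ along $\N$ at scale $H$.
\item $u$ is uniformly distributed mod $1$ along $\cP$ at scale $H$.
\item The same holds along $\cP\cap(a\Z+d)$ for all coprime $a,d\in\N$.
\item The same holds along $\cP\cap(a\Z+d)$ for some coprime $a,d\in\N$.
\item For every $q\in\Q[x]$,
\begin{equation}\label{eq:cond}
\lim_{X\to\infty}H(X)\,|u'(X)-q(X)|=\infty .
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Example}
A polynomial with an irrational non-constant coefficient is uniformly distributed along $\cP$ at every scale allowed in Theorem \ref{thm:main}. So are $x\log x$ and $x^c$ for non-integer $c>1$. For $0<c<1$, the function $x^c$ has this property precisely when $H/X^{1-c}\to\infty$.
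\end{Example}

The closest earlier theorem is due to Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite[Corollary 1.2]{MRSTT}. It treats polynomial phases, and so by Taylor expansion applies to Hardy field phases, for $H\ge X^{1/3+\eps}$. In that range it is stronger than ours: it saves powers of $\log X$ and lets the polynomial vary with the interval. For a fixed linear phase, the minor arc estimate of Matom\"aki, Radziwi{\l}{\l} and Tao \cite[Proposition 3.4]{MRT} reaches $H\ge X^{8/33+\eps}$. Along the integers, Reilly \cite{Rei} has related criteria that interpolate between uniform distribution and well distribution.

The condition $H/\log^2X\to\infty$ is the one under which Selberg \cite{Sel} deduced the prime number theorem in almost all intervals from the Riemann hypothesis. The zero-density estimate of Guth and Maynard \cite{GM} gives that theorem for $H\ge X^{2/15+\eps}$. Our proof does not count the primes in very short intervals, and it depends neither on the Riemann hypothesis nor on the recent announcements concerning it. Theorem \ref{thm:main} is false for $H\ll\log X$, since for small $\lambda$ most primes are then alone in their interval. We leave the range between $\log X$ and $\log^2X$ open.

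Here are three of the results of Section \ref{sec:app}.

\begin{Theorem}[Theorem \ref{thm:blocks}]
Let $u\in\mathbf U$ be subpolynomial, with $|u(x)-q(x)|\gg x/\log^2x$ for every $q\in\Q[x]$.
\begin{enumerate}
\item If $L\le N$ and $L/\log N\to\infty$, then for all but $o(N)$ integers $n\le N$ the points $u(p_{n+1}),\dots,u(p_{n+L})$ have discrepancy $o(1)$ mod $1$.
\item For every real sequence with $y_{n+1}-y_n=o(1/\log n)$, the sequence $(u(p_n)+y_n)$ is uniformly distributed mod $1$.
\end{enumerate}
\end{Theorem}

In \cite[Theorem 4.5]{BKS25}, functions of $n$ and of $p_n$ are combined under the assumption that those of one kind are $O(\log x)$. We can now let both grow like powers.

\begin{Theorem}[cf. Theorem \ref{thm:powers}]
If $a,b>0$ are not integers and $\min(a,b)<1$, then $(n^a,p_n^b)$ is uniformly distributed in $\T^2$.
\end{Theorem}

The last result answers the question in \cite[Remark 4.26]{BKS25}. Its proof is short and independent of Theorem \ref{thm:main}. We write $p_n\#=p_1\cdots p_n$.

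\begin{Theorem}[cf. Theorem \ref{thm:benford}]
The sequence $p_n\#/n!$ is Benford, and $(\log_{10}n!,\log_{10}p_n\#)$ is uniformly distributed in $\T^2$.
\end{Theorem}

Let us describe the method. The mean square of a bilinear sum over short intervals is a Hermitian form on lattice points, in which $(m,n)$ and $(m',n')$ interact when $|mn'-m'n|<H$. Only points in the same thin sector interact, and after sieving a sector holds about $H/\log^2X$ points. We bound the form by the trace of the fourth power of its matrix. The quadruples counted by this trace fall into $\mathrm{SL}_2(\Z)$-orbits, and nonlinear phases cancel along the unipotent direction in each orbit. No logarithm is lost at any step.

The device of reading a Cauchy--Schwarz square as a form on lattice vectors with small determinant comes from work on shifted primes in \cite[Section 3]{OAI}; see also \cite[Section 6]{Lic}. We discard nearly balanced factorizations as Duke, Friedlander and Iwaniec do in \cite{DFI}. Lemma \ref{lem:sifted} uses the $W$-trick and the Gowers uniformity of sieve weights, as in Green and Tao \cite{GT08}.

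Section \ref{sec:prelim} contains the sieve and exponential sum estimates that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the applications follow in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We put $e(t)=e^{2\pi it}$ and $\cL=\log X$, and $\|t\|$ is the distance from the real number $t$ to $\Z$. An integer is \emph{$z$-rough} if it has no prime factor $p\le z$. We write $V(z)=\prod_{p\le z}(1-1/p)\asymp1/\log z$.

\subsection{Derivatives of Hardy field functions}
Every Hardy field can be enlarged to contain the logarithmico-exponential functions \cite{Bos81}. Hence $f\in\mathbf U$ and its derivatives are eventually monotone and comparable with each $x^a\log^bx$. L'Hospital's rule gives two facts.
\begin{itemize}
\item[(H1)] If $f\ll x^a$ with $a\ne0$, then $f'\ll x^{a-1}$.
\item[(H2)] If $x^{-C}\ll f\ll x^C$, then $\log|f(x)|/\log x$ and $xf'(x)/f(x)$ tend to the same real number $\gamma$, the \emph{index} of $f$. Consequently $f(\lambda x)/f(x)\to\lambda^\gamma$, locally uniformly in $\lambda>0$.
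\end{itemize}

\subsection{Averages over short intervals}
For finitely supported $f:\Z\to\mathbb C$ and $H\ge1$, define the seminorm
\[ [f]_H=\frac1H\int_\R\Big|\sum_{x<n\le x+H}f(n)\Big|\,dx\le\|f\|_1 . \]
For $1\le H_1\le H$ and any interval $J$, splitting the sum gives
\begin{equation}\label{eq:mono}
[f]_H\le[f]_{H_1}+\frac{H_1}H\|f\|_1,\qquad [f1_J]_H\le[f]_H+4H\|f\|_\infty .
\end{equation}
Let $\psi(t)=\max(1-|t|,0)$. If $f$ is supported in $[1,4X]$ and $H\le X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
[f]_H^2\ll\frac XH\,\cQ(f),\qquad \cQ(f)=\sum_{k,k'}f(k)\overline{f(k')}\,\psi\Big(\frac{k-k'}H\Big).
\end{equation}

\subsection{Sieve estimates}

\begin{Lemma}\label{lem:FL}
Fix $k,\kappa\in\N$. There are $c,s_0>0$ with the following property. Let $s\ge s_0$, $z\ge2$ and $T\ge z^s$, and let $\mathcal C\subset\R^k$ be convex, of diameter at most $T$. For each $p\le z$ let $\Omega_p\subset(\Z/p\Z)^k$ have density $g(p)\le\kappa/p$. Then the number of integer points of $\mathcal C$ that avoid every $\Omega_p$ is
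\[ (1+O(e^{-cs}))\operatorname{vol}(\mathcal C)\prod_{p\le z}(1-g(p))+O(T^{k-1/2}). \]
\end{Lemma}

This is the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $T^{1/4}$, since the remainder for a squarefree modulus $d$ is $O(dT^{k-1})$. If some $g(p)=1$, both the count and the product vanish.

We control singular series by means of $\Delta(h)=\sum_{d\mid h}d^{-1/2}$, which satisfies $\sum_{0<|h|\le H}\Delta(h)\ll H$.

\begin{Lemma}\label{lem:sing}
Let $h_1,\dots,h_k$ be nonzero integers, with $k$ fixed, and put $\Delta=\sum_i\Delta(h_i)$. Suppose that $0\le\sigma_p\le1+O(1/p)$ for all $p$, and that $\sigma_p=1+O(p^{-2})$ for $p\nmid h_1\cdots h_k$. Put $\fS_w=\prod_{p\le w}\sigma_p$. Then $\fS_w\ll\Delta^{1/2}$ for all $w$. If also $\Delta\le w^{1/2}$ and $\sigma_p=1+O(1/p)$ for all $p>w$, then $\fS_z-\fS_w\ll\Delta^{3/2}w^{-1/2}$ for $z\ge w$.
\end{Lemma}

\begin{proof}
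For any constant $C$ we have $\prod_{p\mid h}(1+C/p)^{2k}\ll\prod_{p\mid h}(1+p^{-1/2})\le\Delta(h)$. This gives the first bound. The second follows from it and from $\sum_{p>w}|\sigma_p-1|\ll w^{-1/2}\Delta$.
\end{proof}

For $h\ne0$, the set of $n$ for which $n$ and $n+h$ are $z$-rough has density $\fS_z(h)V(z)^2$. Here $\sigma_p=(1-\rho_p/p)(1-1/p)^{-2}$, with $\rho_p=1$ if $p\mid h$ and $\rho_p=2$ otherwise. Treating $\Delta(h)\le w^{1/4}$ and $\Delta(h)>w^{1/4}$ separately, we get from Lemma \ref{lem:sing} that
\begin{equation}\label{eq:pairs}
\sum_{0<|h|\le H}\fS_z(h)^2\ll H,\qquad \sum_{0<|h|\le H}|\fS_z(h)-\fS_w(h)|\ll Hw^{-1/8}\quad(w\le z).
\end{equation}

\subsection{Exponential sums over sifted sets}
We use Weyl's inequality in the following form.

\begin{Lemma}[{\cite[Section 4]{GT12}}]\label{lem:Weyl}
For $d\in\N$ and $\eps>0$ there is $R\in\N$ as follows. Let $P$ be a real polynomial of degree at most $d$, with coefficient $\lambda$ at $t^d$. If $I$ is an interval of length $T\ge R$ and $|\sum_{t\in I\cap\Z}e(P(t))|\ge\eps T$, then $\|q\lambda\|\le RT^{-d}$ for some integer $1\le q\le R$.
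\end{Lemma}

Call $\cS\subset\Z$ a \emph{$z$-sifted set} if it is obtained by removing at most four residue classes modulo each prime $p\le z$.

\begin{Lemma}\label{lem:sifted}
Fix $d\in\N$. There are $C,c,s_0>0$ such that for every $s\ge s_0$ there is $Q\in\N$ with the following property. Let $z$ be large in terms of $s$, let $\cS$ be $z$-sifted, and let $I$ be an interval of length $T\ge z^s$. If $P$ has degree at most $d$ and its coefficient $\lambda$ at $t^d$ satisfies $\|Q\lambda\|>Q^2T^{-d}$, then
\[ \Big|\sum_{t\in I\cap\cS}e(P(t))\Big|\le Ce^{-cs}|I\cap\cS|. \]
\end{Lemma}

\begin{proof}
Let $w=e^s$ and $\Pi=\prod_{p\le w}p$. It is enough to treat one class $t=\Pi j+b$ that survives the primes $p\le w$. Then $j$ runs over an interval $J$ of length $T/\Pi$. Let $\rho_p$ be the number of classes removed mod $p$, and put
\[ \nu(j)=1_\cS(\Pi j+b)\prod_{w<p\le z}(1-\rho_p/p)^{-1}. \]
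The forms $j+\omega\cdot\mathbf k$, for $\omega\in\{0,1\}^{d+1}$, are pairwise linearly independent modulo every prime. So, for $E\subset\{0,1\}^{d+1}$ and $w<p\le z$, the proportion of $(j,\mathbf k)$ mod $p$ for which all forms with $\omega\in E$ survive is $(1-\rho_p/p)^{|E|}(1+O(p^{-2}))$. By Lemma \ref{lem:FL} in dimension $d+2$, the mean of $\prod_{\omega\in E}\nu(j+\omega\cdot\mathbf k)$ over the parallelepipeds with all vertices in $J$ is $1+O(e^{-cs})$.

Expanding the Gowers norm, we get $\|\nu-1\|_{U^{d+1}(J)}\ll e^{-cs}$ with a smaller $c$. This norm is unchanged on multiplying by a polynomial phase of degree at most $d$, and it bounds the mean over $J$ up to a constant. Hence the mean of $\nu$ is $1+O(e^{-cs})$, and the mean of $\nu(j)e(P(\Pi j+b))$ is that of $e(P(\Pi j+b))$ plus $O(e^{-cs})$. By Lemma \ref{lem:Weyl} with $\eps=e^{-s}$, the last mean is $O(e^{-s})$ unless $\|q\Pi^d\lambda\|\le R(\Pi/T)^d$ for some $q\le R$. The choice $Q=R!\,\Pi^d$ excludes this.
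\end{proof}

\begin{Lemma}\label{lem:smooth}
Fix $\ell\in\N$ and a sufficiently large $s$. Let $z,Y\to\infty$, with $T\ge z^s$ and $Y\le T^{\ell/2}$. Let $\cS$ be $z$-sifted. Suppose that a real function $\Phi$ satisfies
\[ |\Phi^{(\ell)}|\asymp YT^{-\ell},\qquad \Phi^{(\ell+1)}\ll YT^{-\ell-1} \]
on an interval $I$ of length $\asymp T$. Then $|\sum_{t\in I\cap\cS}e(\Phi(t))|\le(Ce^{-cs}+o(1))|I\cap\cS|$, where $C,c>0$ depend only on $\ell$.
\end{Lemma}

\begin{proof}
Cut $I$ into intervals of length $L\asymp TY^{-2/(2\ell+1)}$. Then $L\ge T^{1/2}$ eventually. On each piece, $\Phi$ differs from a Taylor polynomial of degree $\ell$ by $O(Y^{-1/(2\ell+1)})$. The leading coefficient $\lambda$ satisfies $\lambda\to0$ and $|\lambda|L^\ell\asymp Y^{1/(2\ell+1)}\to\infty$. So Lemma \ref{lem:sifted} applies with $s/2$ in place of $s$.
\end{proof}

\section{Uniform distribution of subpolynomial functions in very short intervals}\label{sec:main}

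This section is devoted to Theorem \ref{thm:main}. Its substance is the following estimate.

\begin{Theorem}\label{thm:est}
Let $u$ and $H$ be as in Theorem \ref{thm:main}, and assume \eqref{eq:cond}. For every periodic function $\chi:\Z\to\mathbb C$,
\begin{equation}\label{eq:est}
[1_{(X,2X]}\,\chi\, e(u)]_H=o(X),\qquad [1_{\cP\cap(X,2X]}\,\chi\, e(u)]_H=o(X/\cL).
\end{equation}
\end{Theorem}

\subsection{Reduction to four kinds of phases}
A \emph{model pair} consists of a phase $\varphi$, which may depend on $X$, and a length $H$, of one of the following kinds. In (A), (B) and (C) we require $H/\cL^2\to\infty$ and $H\le\cL^3$.
\begin{itemize}
\item[(A)] $\varphi\in\mathbf U$ is fixed. There is $C_0$ such that, for every $\ell\ge1$, the function $f_\ell(x)=x^\ell\varphi^{(\ell+1)}(x)$ satisfies $\log^{-2}x\ll f_\ell(x)\ll x^{C_0}$.
\item[(B)] $\varphi$ is a polynomial of fixed degree $d\ge2$ with a fixed irrational leading coefficient $\alpha$.
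\item[(C)] $\varphi(x)=\alpha_Xx$, where $H\|k\alpha_X\|\to\infty$ for every fixed $k\in\N$.
\item[(D)] There are a fixed $\gamma\in[-1,0]$ and $R=R(X)\to\infty$ such that $H=X^{-\gamma+o(1)}$, $R\le\cL$, $R^4\cL^2\le H$ and $RH=o(X)$. Moreover, uniformly for $X/4\le k\le4X$ and $|h|\le H$,
\begin{equation}\label{eq:D}
\varphi(k+h)-\varphi(k)=R\,\frac hH\Big(\frac kX\Big)^\gamma+o(1).
\end{equation}
\end{itemize}

\begin{Lemma}\label{lem:reduce}
It suffices to prove \eqref{eq:est} with $(u,H)$ replaced by an arbitrary model pair.
\end{Lemma}

\begin{proof}
By \eqref{eq:mono} we may replace $H$ by any $H_1=o(H)$ with $H_1\ge1$. We may also change the sign of $u$, and subtract from $u$ a constant or a rational polynomial, the latter being absorbed into $\chi$.

The upper bounds in (A) hold for $u$ by (H1). If the lower bounds hold too, we are in case (A) after shrinking $H$. Otherwise $u^{(\ell+1)}=o(x^{-\ell}\log^{-2}x)$ for some $\ell\ge1$. Integrating repeatedly from $+\infty$, we get $u=P+r$, where $P$ is a polynomial, $r''=o(1/(x\log^2x))$ and $r'\to0$. We may assume that $P=0$, or that $P$ is non-constant with an irrational leading coefficient.

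Suppose that $P\ne0$ or $r'\gg\log^{-2}x$. Let $H_1/\cL^2\to\infty$ so slowly that $H_1=o(H)$, $H_1\le\cL^3$ and $H_1\sup_{[X,2X]}|r'-r'(X)|\to0$. Then $r(x)-r'(X)x$ varies by $o(1)$ on each subinterval of $[X,2X]$ of length $H_1$. So we may replace $u$ by $P(x)+r'(X)x$. This is case (B) if $\deg P\ge2$, and case (C) otherwise.

It remains to consider $P=0$ and $r'\prec\log^{-2}x$, where we may assume $r'>0$. By \eqref{eq:cond} we have $Hr'(X)\to\infty$, so $1/x\prec r'$. Let $\gamma$ be the index of $r'$, and put $H_1=R/r'(X)$. If $R\to\infty$ slowly enough, then $H_1=o(H)$, and (H2) shows that $(r,H_1)$ is of kind (D).
\end{proof}

From now on $(\varphi,H)$ is a model pair.

\subsection{Sums over rough numbers}

\begin{Proposition}\label{prop:I}
Let $\chi$ be periodic, let $\theta>0$ be small, and let $\mathcal R$ be the set of $X^\theta$-rough integers in $(X,2X]$. Then
\[ [1_{\mathcal R}\,\chi\,e(\varphi)]_H\le(Ce^{-c/\theta}+o(1))\,XV(X^\theta), \]
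with $C,c>0$ independent of $\theta$. Also $[1_{(X,2X]}\,\chi\,e(\varphi)]_H=o(X)$.
\end{Proposition}

\begin{proof}
We may take $\chi(n)=e(\beta n)$ with $\beta\in\Q$. Put $z=X^\theta$ and $V=V(z)$. By \eqref{eq:CS}, it suffices to bound
\[ \sum_h\psi(h/H)e(\beta h)S_h,\qquad S_h=\sum_{n,\,n+h\in\mathcal R}e(\varphi(n+h)-\varphi(n)), \]
by $(Ce^{-c/\theta}+o(1))XHV^2$. The term $S_0\ll XV$ is negligible. For $h\ne0$, the sum $S_h$ has $O(\fS_z(h)V^2X)$ terms. By \eqref{eq:pairs}, any $o(H)$ values of $h$ may therefore be ignored.

In case (A), fix $\ell>2C_0+2$. For $|h|\ge H^{1/2}\cL$, Lemma \ref{lem:smooth} applies to $S_h$ with $T=X$ and $Y=|hf_\ell(X)|\to\infty$, by the mean value theorem and (H2).

In case (B), the phase in $S_h$ has degree $d-1$ and leading coefficient $d\alpha h$. Lemma \ref{lem:sifted} applies when $\|Qd\alpha h\|>1/\cL$, which holds for all but $o(H)$ values of $h$.

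In case (C) put $\xi(y)=\alpha_X$, and in case (D) put $\xi(y)=Ry^\gamma/H$. Cut the range of $n$ into $\lceil\cL^2\rceil$ equal parts and apply Lemma \ref{lem:FL} to each. This gives
\[ S_h=\fS_z(h)V^2X\Big(\int_1^2e(h\xi(y))\,dy+O(e^{-c/\theta})+o(1)\Big). \]
By \eqref{eq:pairs}, replacing $\fS_z$ by $\fS_w$ for a fixed $w$ costs $O(w^{-1/8}XHV^2)$. The function $\fS_w(h)e(\beta h)$ has a fixed period $k$. On each class mod $k$, the sum of $\psi(h/H)e(h\xi(y))$ is $O(\|k\xi(y)\|^{-1})=o(H)$. Letting $w\to\infty$ proves the first claim.

For the second, repeat the argument with no residue classes removed, so that $V$ and $\fS$ become $1$, and let $\theta\to0$.
\end{proof}

\subsection{Bilinear sums and the determinant kernel}

\begin{Proposition}\label{prop:II}
In case (D), assume that $\gamma>-1$. Fix $0<\theta<1/10$, let $X^\theta\le M\le X^{1/2-\theta}$, and put $N=X/M$. Let $\alpha_m$ be supported on the primes in $(M,2M]$, and $\beta_n$ on the $2M$-rough integers in $(N/2,2N]$, with $|\alpha_m|,|\beta_n|\le1$. Then, uniformly in these data,
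\[ f(k)=e(\varphi(k))\sum_{mn=k}\alpha_m\beta_n\qquad\text{satisfies}\qquad [f]_H=o(X/\cL^2). \]
\end{Proposition}

The proof occupies this subsection and the next three. Implied constants may depend on $\theta$. Put $T=N/M\ge X^{2\theta}$. For $v=(m,n)$ and $v'=(m',n')$, define
\[ F(v)=\overline{\alpha_m}\beta_n,\qquad K(v,v')=\psi\Big(\frac{mn'-m'n}H\Big)\,e\big(\varphi(mn')-\varphi(m'n)\big). \]
The kernel $K$ is Hermitian. Writing $k=mn'$ and $k'=m'n$ in \eqref{eq:CS}, we get
\[ \cQ(f)=\sum_{v,v'}K(v,v')F(v')\overline{F(v)}=\langle KF,F\rangle . \]
We must prove that
\begin{equation}\label{eq:goal}
\langle KF,F\rangle=o(XH/\cL^4).
\end{equation}
Let the \emph{$k$-th sector} consist of the points of $(M,2M]\times(N/2,2N]$ with $k\le M^2n/(Hm)<k+1$. There are $O(X/H)$ non-empty sectors. We have $K(v,v')=0$ unless $v$ and $v'$ lie in equal or adjacent sectors.

Until Subsection \ref{sub:D} we consider cases (A), (B) and (C), so that $H\le\cL^3$. Fix $\eta>0$, small in terms of $\theta$ and $\varphi$, and put
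\[ z=X^\eta,\qquad V=V(z),\qquad \cM=XH^3V^8=(X/H)(HV^2)^4 . \]
Note that $HV^2\to\infty$. Implied constants will not depend on $\eta$, but $X$ is taken large in terms of $\eta$. We write $\cE$ for any quantity of modulus at most $Ce^{-c/\eta}+o(1)$, where $C,c>0$ depend only on $\theta$ and the fixed data of the model pair.

Let $\Gamma$ be the set of coprime pairs of $z$-rough integers in $(M,2M]\times(N/2,2N]$. It contains the support of $F$, and we regard $K$ as a matrix indexed by $\Gamma$. Let $\Gamma_k$ be the part of $\Gamma$ in the $k$-th sector. A \emph{cluster} is an ordered quadruple of points $v_i=(m_i,n_i)\in\Gamma$ such that the determinants
\[ h_{ij}=m_in_j-m_jn_i\qquad\text{satisfy}\qquad 0<|h_{ij}|\le12H\quad(i\ne j). \]
Indices are read mod $4$. We shall prove the following.

\begin{Lemma}\label{lem:trace}
There are $O(\cM)$ clusters, and $\displaystyle\sum_{\text{clusters}}\ \prod_{i=1}^4K(v_i,v_{i+1})=\cE\cM$.
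\end{Lemma}

\begin{proof}[Proof of \eqref{eq:goal} in cases (A), (B), (C), assuming Lemma \ref{lem:trace}]
Distinct points of $\Gamma$ are not proportional. So any four distinct points of $\Gamma_k$ form a cluster, and
\begin{equation}\label{eq:fourth}
\sum_k|\Gamma_k|^4\ll X/H+\cM\ll\cM .
\end{equation}
A nonzero term of $\tr K^4$ comes either from a cluster or from a quadruple with a repeated point. By H\"older's inequality, the latter number $O(\sum_k|\Gamma_k|^3)=O(\cM/(HV^2))=o(\cM)$. Hence $\tr K^4=\cE\cM$.

Let $\phi_k$ be $F1_{\Gamma_k}$ normalized in $\ell^2$, omitting those $k$ for which it is zero. These vectors are orthonormal, so
\[ \sum_k\|K\phi_k\|_2^4=\sum_k\langle K^2\phi_k,\phi_k\rangle^2\le\sum_k\|K^2\phi_k\|_2^2\le\tr K^4 . \]
The vector $K\phi_k$ is supported on $\Gamma_k^*=\Gamma_{k-1}\cup\Gamma_k\cup\Gamma_{k+1}$, and $|F|\le1$. By H\"older's inequality and \eqref{eq:fourth},
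\[ |\langle KF,F\rangle|\le\sum_k\|K\phi_k\|_2\,|\Gamma_k^*|\ll(\tr K^4)^{1/4}\cM^{1/4}(X/H)^{1/2}=\cE\,XHV^4 . \]
Since $V\ll1/(\eta\cL)$, the upper limit of $|\langle KF,F\rangle|\cL^4/(XH)$ is $O(\eta^{-4}e^{-c/\eta})$. It does not depend on $\eta$, so it is zero.
\end{proof}

\subsection{Counting clusters}
Call a linearly independent pair $(\ba,\bb)$ in $\R^4$ \emph{reduced} if $|\ba|\le|\bb|$ and $2|\ba\cdot\bb|\le|\ba|^2$. For such a pair,
\begin{equation}\label{eq:reduced}
|\ba\wedge\bb|\asymp|\ba||\bb|,\qquad |x\ba+y\bb|\asymp|x||\ba|+|y||\bb| .
\end{equation}
The group $\mathrm{SL}_2(\Z)$ acts freely on independent pairs by change of basis. Let $\mathcal F$ consist of the lexicographically first reduced pair in each orbit. This set is invariant under positive dilations, and its boundary has measure zero.

A \emph{type} is a pair $\tau=(\ba,\bb)\in\mathcal F\cap\Z^8$ with $0<|a_ib_j-a_jb_i|\le12H$ for $i\ne j$. By \eqref{eq:reduced} we have $|\ba||\bb|\ll H$, so there are only $\cL^{O(1)}$ types. A cluster, viewed as a pair of vectors $\bm,\bn\in\Z^4$, has a unique representation
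\[ \bm=x\ba+y\bb,\qquad \bn=x'\ba+y'\bb,\qquad xy'-x'y=1, \]
with $(\ba,\bb)$ a type and $x,y,x',y'\in\Z$. Then $h_{ij}=a_ib_j-a_jb_i$. Conversely, these formulas give a cluster whenever all $m_i,n_i$ are $z$-rough and lie in the right ranges. Indeed, a common prime factor of $m_i$ and $n_i$ would exceed $z>12H$ and divide $h_{ij}$.

Call $(x,y)$ a \emph{row} of $\tau$ if $\gcd(x,y)=1$ and all entries of $\bm$ are $z$-rough and lie in $(M,2M]$. For a given row, $\bn=\bn_0+t\bm$ with $t\in\Z$. We write $\mu=\bm/M$. For $\mu\in[1,2]^4$, let $T_0(\mu)\in[\frac12,2]$ be the length of the interval $\{\nu:\frac12<\nu\mu_i\le2\text{ for all }i\}$. Put
\[ \Omega(\ba,\bb)=\iint_{x\ba+y\bb\in[1,2]^4}T_0(x\ba+y\bb)\,dx\,dy . \]
This function is continuous on independent pairs and homogeneous of degree $-2$. On reduced pairs it is $O(1/(|\ba||\bb|))$.

Next we define local factors. If $p\mid\gcd(a_i,b_i)$ for some $i$, put $\sigma_p=0$. Otherwise let $\rho_p$ be the number of distinct points $[a_i:b_i]$ in $\mathbb P^1(\mathbb F_p)$, and put
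\[ \sigma_p=\Big(1-\frac{\rho_p-1}p\Big)\Big(1-\frac{\rho_p}p\Big)\Big(1-\frac1p\Big)^{-7}. \]
If $p$ divides none of the $h_{ij}$, then $\rho_p=4$ and $\sigma_p=1+O(p^{-2})$. Thus Lemma \ref{lem:sing} applies to $\fS_w(\tau)=\prod_{p\le w}\sigma_p$, with $\Delta(\tau)=\sum_{i<j}\Delta(h_{ij})$.

\begin{Lemma}\label{lem:count}
\begin{enumerate}
\item For a given row, the values of $t$ that give clusters form a set $I\cap\cS$. Here $I$ is an interval of length $TT_0(\mu)+O(1)$, and $\cS$ is $z$-sifted, with $\rho_p$ classes removed mod $p$.
\item The number of clusters of type $\tau$ is
\[ \mathcal N(\tau)=(1+\cE)\,\fS_z(\tau)\,\Omega(\tau)\,XV^8+O(X/z). \]
Those whose row lies in a convex set $\mathcal C$ number $O(\fS_z(\tau)\operatorname{area}(\mathcal C)\,TV^8+X/z)$.
\item For $A_0>0$, the sum of $\Delta(\tau)\Omega(\tau)$ over the types with $|\ba|\le A_0$ is $O(A_0^2H^2)$.
\end{enumerate}
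\end{Lemma}

\begin{proof}
(1) The slopes $n_i/m_i$ differ by $O(H/M^2)$, which gives the length of $I$. Each $m_i$ is invertible modulo $p\le z$, so the condition $p\nmid n_i$ removes one class of $t$. The classes for $i$ and $j$ coincide exactly when $p\mid h_{ij}$.

(2) If some $\gcd(a_i,b_i)>1$, there are no rows and $\fS_z(\tau)=0$. Otherwise the condition $p\nmid m_1m_2m_3m_4$ removes $\rho_p$ lines through the origin of $\mathbb F_p^2$. This leaves a proportion $(1-1/p)(1-(\rho_p-1)/p)$ of the pairs $(x,y)$. By \eqref{eq:reduced} we have $x,y\ll M$. A non-coprime pair with rough $\bm$ has $\gcd(x,y)>z$, and there are $O(M^2/z)$ such pairs. By Lemma \ref{lem:FL}, the number of rows in a convex subset $\mathcal C$ of $\{(x,y):\bm\in(M,2M]^4\}$ is therefore
\[ (1+\cE)\operatorname{area}(\mathcal C)\prod_{p\le z}\Big(1-\frac1p\Big)\Big(1-\frac{\rho_p-1}p\Big)+O(M^2/z). \]
By (1) and Lemma \ref{lem:FL}, each row gives $(1+\cE)TT_0(\mu)\prod_{p\le z}(1-\rho_p/p)$ clusters. By its definition, $T_0(\mu)$ is an integral over $\nu\in[\frac14,2]$ of indicators of convex sets. Both claims follow, since $M^2T=X$.

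(3) Consider the types with $A\le|\ba|<2A$ and $B\le|\bb|<2B$, where $1\le A\le B$ are powers of $2$. The map $(\tau,k)\mapsto(\ba,\bb+k\ba)$, for integers $0\le k\le B/A$, is injective and preserves the $h_{ij}$. Its image lies in the region $|\ba|\le2A$, $|\bb|\le4B$. There, if $h_{12}\ne0$,
\[ \Delta(h_{12})\le2\sum_{d\mid h_{12},\ d\le3B}d^{-1/2}. \]
For given $(a_1,a_2)\ne0$ and $d\le3B$, there are $O(B^2\gcd(a_1,a_2,d)/d)$ pairs $(b_1,b_2)$ with $d\mid h_{12}$. Also
\[ \sum_{(a_1,a_2)\ne0}\gcd(a_1,a_2,d)\ll\sum_{g\mid d}g(A/g)^2\ll A^2\log2d . \]
So the sum of $\Delta(h_{12})$ over the points of the region with $h_{12}\ne0$ is $O(A^4B^4)$, and likewise for each $h_{ij}$. Hence our types have $\sum\Delta(\tau)\ll A^5B^3$ and $\sum\Delta(\tau)\Omega(\tau)\ll A^4B^2$. Now sum over $B\ll H/A$ and $A\le A_0$.
\end{proof}

Every type has $|\ba|\ll\sqrt H$, and $\fS_z(\tau)\ll\Delta(\tau)^{1/2}$. So Lemma \ref{lem:count} shows that there are $O(\cM)$ clusters. This is the first assertion of Lemma \ref{lem:trace}.

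Let $S$ be a large constant. Call $\tau$ \emph{tame} if $|\ba|\ge\sqrt H/S$ and $\Delta(\tau)\le S$. By Lemma \ref{lem:count}(3),
\begin{equation}\label{eq:wild}
\sum_{\tau\text{ not tame}}\Delta(\tau)^{1/2}\,\Omega(\tau)\ll S^{-1/2}H^3 .
\end{equation}
Thus the types that are not tame account for $O(S^{-1/2}\cM)$ clusters. If $|\ba|\ge\sqrt H/S$, then $\tau/\sqrt H$ lies in a compact set $\mathcal K_S$ of reduced pairs. In particular, each tame type has $O_S(\cM/H^4)$ clusters, so any $o(H^4)$ tame types may be ignored.

\subsection{Cancellation over clusters}
We now prove the second assertion of Lemma \ref{lem:trace}. For a fixed type and row,
\[ \prod_{i=1}^4K(v_i,v_{i+1})=e(\Phi(t))\prod_{i=1}^4\psi\Big(\frac{h_{i,i+1}}H\Big),\qquad
\Phi(t)=\sum_{i=1}^4\big(\varphi(m_in_{i+1})-\varphi(m_{i+1}n_i)\big), \]
where $\bn=\bn_0+t\bm$. The two arguments in the $i$-th term differ by the constant $h_{i,i+1}$, and each has derivative $m_im_{i+1}$ in $t$. In each case we let $X\to\infty$ first and $S\to\infty$ last.

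\medskip\noindent\emph{Case (A).}
Fix an integer $\ell\ge(C_0+1)/\theta$, and let $\gamma\ge0$ be the index of $f_\ell$. Put $Y=H|f_\ell(X)|$. Then $Y\to\infty$ and $Y\le T^{\ell/2}$. Define
\[ \Psi(\ba,\bb,x,y)=\sum_{i=1}^4(a_ib_{i+1}-a_{i+1}b_i)(\mu_i\mu_{i+1})^\gamma,\qquad \mu=x\ba+y\bb, \]
on the compact subset of $\R^{10}$ where $(\ba,\bb)\in\mathcal K_S$ and $\mu\in[1,2]^4$. To a tame type and a row we attach the point $\omega=(\tau/\sqrt H,\,(x,y)\sqrt H/M)$ of this set.

Let $\nu=n_1/m_1\asymp T$. By the mean value theorem, there are $\xi_i=\nu m_im_{i+1}+O(H)$ such that
\begin{equation}\label{eq:deriv}
\Phi^{(\ell)}(t)=\sum_ih_{i,i+1}(m_im_{i+1})^\ell\varphi^{(\ell+1)}(\xi_i)=\nu^{-\ell}Hf_\ell(\nu M^2)\big(\Psi(\omega)+o(1)\big).
\end{equation}
The second equality uses (H2). Since $f_{\ell+1}=xf_\ell'-\ell f_\ell\ll f_\ell$, we get $\Phi^{(\ell+1)}\ll YT^{-\ell-1}$ in the same way.

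The zero set of $\Psi$ has measure zero. To see this, fix $(x,y)$ with $x\ne0$ and use $(\mu,\bb)$ as coordinates. Then $x\Psi$ is linear in $\bb$, and the coefficient of $b_2$ is $\mu_2^\gamma(\mu_1^{1+\gamma}-\mu_3^{1+\gamma})$, which is nonzero almost everywhere.

Given $\eps>0$, cover the zero set by finitely many open cubes of total volume at most $\eps$. By Lemma \ref{lem:count}(2), the number of clusters of tame type with $\omega$ in a fixed cube of side $\delta$ is, for large $X$,
\[ \ll(\delta\sqrt H)^8\cdot S^{1/2}\,\frac{\delta^2M^2}H\,TV^8=S^{1/2}\delta^{10}\cM . \]
Outside the cubes, $|\Psi|$ is bounded below. There \eqref{eq:deriv} and Lemma \ref{lem:smooth} show that the sum over $t$ is $\cE$ times its number of terms. The whole sum is therefore $(\cE+O(S^{1/2}\eps+S^{-1/2}))\cM$. Let $\eps\to0$ and then $S\to\infty$.

\medskip\noindent\emph{Case (B).}
Here $\Phi$ is a polynomial of degree at most $d-1$, and its coefficient at $t^{d-1}$ is
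\[ \lambda(x,y)=d\alpha\sum_ih_{i,i+1}(m_im_{i+1})^{d-1}. \]
By Lemma \ref{lem:sifted}, there is an integer $Q$, independent of $X$, such that the sum over $t$ is $\cE$ times its number of terms unless $\|Q\lambda(x,y)\|\le1/\cL$. We show that such exceptional rows are rare.

Let $\mathcal B$ be the set of all $(x,y)$, coprime or not, for which the entries of $\bm$ are $z$-rough and lie in $(M,2M]$. Put $J=\lceil e^{1/\eta}\rceil$. If $\|\xi\|\le1/\cL$ and $X$ is large, then $|\sum_{j=1}^Je(j\xi)|\ge J/2$. Expanding the square of this sum, we see that the number of exceptional rows is
\begin{equation}\label{eq:fejer}
\ll\frac{|\mathcal B|}J+\max_{1\le j\le J}\Big|\sum_{(x,y)\in\mathcal B}e(jQ\lambda(x,y))\Big| .
\end{equation}
For fixed $y$, the set of admissible $x$ is empty or is the intersection of an interval with a $z$-sifted set. Intervals shorter than $M^{1/2}$ contribute $O(M^{3/2})$ in total. As a polynomial in $x$, $\lambda$ has degree at most $2d-2$, and its coefficient at $x^{2d-2}$ is $d\alpha G(\tau)$, where
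\[ G(\tau)=\sum_i(a_ib_{i+1}-a_{i+1}b_i)(a_ia_{i+1})^{d-1}. \]
This is a non-constant integer polynomial, since it contains the monomial $a_1^da_2^{d-1}b_2$.

Let $Q'$ be the integer from Lemma \ref{lem:sifted} for degree $2d-2$ and $s=\theta/(2\eta)$. By Weyl's theorem in several variables, $k\alpha G$ is equidistributed mod $1$ over large cubes centred at $0$ in $\Z^8$, for each $k\in\N$. So all but $o(H^4)$ tame types satisfy $\|Q'jQd\alpha G(\tau)\|>1/\cL$ for $1\le j\le J$. For these types, Lemma \ref{lem:sifted} bounds \eqref{eq:fejer} by $\cE|\mathcal B|+O(M^{3/2})$.

All rows of a given type give the same number of clusters, up to a bounded factor. Hence the exceptional rows give $\cE\mathcal N(\tau)+O(X/z)$ clusters. The whole sum is $(\cE+O(S^{-1/2}))\cM$, and we let $S\to\infty$.

\medskip\noindent\emph{Case (C).}
Now $\Phi=\alpha_X\sum_ih_{i,i+1}$ depends only on $\tau$. By Lemma \ref{lem:count}, it suffices to prove
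\begin{equation}\label{eq:C}
\sum_\tau\fS_z(\tau)\,\Omega(\tau)\,e(\Phi)\prod_i\psi(h_{i,i+1}/H)=o(H^3).
\end{equation}
Fix $w\ge S^2$. Only $O_S(H^4/w)$ tame types have $\gcd(a_i,b_i)>w$ for some $i$. For the other tame types, $\fS_z-\fS_w\ll_Sw^{-1/2}$ by Lemma \ref{lem:sing}. In view of \eqref{eq:wild}, we may thus replace $\fS_z$ by $\fS_w$ and restrict to $|\ba|\ge\sqrt H/S$, at a cost of $(O(S^{-1/2})+O_S(w^{-1/2}))H^3$. We may also drop the conditions $h_{ij}\ne0$, which affect only $O_S(H^{7/2})$ pairs. What remains is
\[ \frac1H\sum_{\tau\in\Z^8}\fS_w(\tau)\,G_S(\tau/\sqrt H)\,e(\Phi), \]
where $G_S$ is a fixed Riemann integrable function of compact support. The factor $\fS_w$ has period $\Pi=\prod_{p\le w}p$.

Approximate $G_S$ by step functions. It is then enough to show that $\sum e(\Phi)=o(H^4)$ when $\tau$ runs over one class mod $\Pi$ in a box with sides $O(\sqrt H)$. Split this set into $O(H^{7/2})$ segments, along which $(a_1,b_2)$ moves in steps $(\Pi,\Pi)$ and the other coordinates are fixed. On each segment, $\Phi$ is a quadratic polynomial with leading coefficient $\Pi^2\alpha_X$. Since $H\|k\alpha_X\|\to\infty$ for every $k$, Lemma \ref{lem:Weyl} shows that each segment contributes $o(\sqrt H)$, uniformly. Letting $w\to\infty$ and then $S\to\infty$ gives \eqref{eq:C}.

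This completes the proof of Lemma \ref{lem:trace}. \qed

\subsection{Slowly varying phases}\label{sub:D}
It remains to prove \eqref{eq:goal} in case (D) with $\gamma>-1$. Here $H$ may be a power of $X$, and we compare $K$ with an integral operator. Give $v=(m,n)$ the coordinates $\mu=m/M$ and $\nu=M^2n/(Hm)$. Then
\[ mn'-m'n=H\mu\mu'(\nu'-\nu),\qquad m'n=H\mu\mu'\nu . \]
For $\lambda>0$, put
\[ K_\lambda(v,v')=\psi\big(\mu\mu'(\nu'-\nu)\big)\,e\big(\lambda(\mu\mu')^{1+\gamma}(\nu'-\nu)\big). \]
Suppose that $v$ lies in the $k$-th sector, so that $k\le\nu<k+1$. By \eqref{eq:D} and $RH=o(X)$, we have $K=K_{R_k}+o(1)$ uniformly, where $R_k=R(kH/X)^\gamma\asymp R$.

Consider the operator with kernel $K_\lambda$ on $L^2([1,2]\times[k-1,k+2])$. Its norm does not depend on $k$, and tends to $0$ as $\lambda\to\infty$. Indeed, the fourth power of the norm is at most
\[ \int\prod_{i=1}^4K_\lambda(v_i,v_{i+1})\,d\mu_i\,d\nu_i . \]
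The phase here is linear in $\nu_2$, with coefficient $\lambda\mu_2^{1+\gamma}(\mu_1^{1+\gamma}-\mu_3^{1+\gamma})$. So the integral tends to $0$ by the Riemann--Lebesgue lemma and dominated convergence.

Cut the $(\mu,\nu)$-plane into square cells of side $\eps=1/\lceil R^2\rceil$, compatibly with the sectors and with $1<\mu\le2$. Let $N_C$ be the number of points of the support of $F$ in the cell $C$. Let $F^\sharp$ be constant on each cell $C$, with integral $\sum_{v\in C}F(v)$ there. Then $\|F^\sharp\|_2^2\le\eps^{-2}\sum_CN_C^2$.

Moving $v$ and $v'$ within their cells changes $K_{R_k}$ by $O(R\eps)=o(1)$. By the Cauchy--Schwarz inequality, the support of $F$ has $O(\eps^{-2}\sum_CN_C^2)$ pairs of points in equal or adjacent sectors. Replacing sums by integrals and applying the operator bound sector by sector, we obtain
\begin{equation}\label{eq:cells}
\langle KF,F\rangle=o\Big(\eps^{-2}\sum_CN_C^2\Big).
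\end{equation}

Two points in one cell satisfy $|m-m'|\le\eps M$ and $|h|\le4\eps H$, where $h=mn'-m'n$. There are $O(X/\cL^2)$ such pairs with $v=v'$, and $O(XH/M)$ with $m=m'$ and $n\ne n'$.

If $m\ne m'$, then $h\ne0$. By the Brun--Titchmarsh inequality there are $O(\eps M^2/\cL^2)$ choices of the primes $m,m'$. Given $m,m'$ and $h$, we have $(n,n')=(n_0,n_0')+t(m,m')$, with $t$ in an interval of length $O(T)$. Apply Lemma \ref{lem:FL} with $z$ a small fixed power of $X$. It leaves $O(\Delta(h)T/\cL^2)$ values of $t$. Summing over $h$, and using $R^4\cL^2\le H$ and $R\le\cL$, we get
\[ \sum_CN_C^2\ll\frac X{\cL^2}+\frac{XH}M+\frac{\eps^2XH}{\cL^4}\ll\frac{\eps^2XH}{\cL^4}. \]
With \eqref{eq:cells}, this proves \eqref{eq:goal}, and Proposition \ref{prop:II} follows. \qed

\subsection{Passage to the primes}

\begin{proof}[Proof of Theorem \ref{thm:est}]
By Lemma \ref{lem:reduce} we work with a model pair. The first estimate in \eqref{eq:est} is part of Proposition \ref{prop:I}. For the second we may assume that $\chi$ is a Dirichlet character.

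First suppose that we are in case (D) with $\gamma=-1$, so that $H=X^{1-o(1)}$. The prime number theorem for a fixed progression holds in every subinterval of $(X,2X]$ of length $X^{1-o(1)}$; see \cite[Theorem 7]{Gal}. Cut $(x,x+H]\subset(X,2X]$ into $\lceil R^2\rceil$ equal parts. On each part $\varphi$ varies by $o(1)$. By \eqref{eq:D},
\[ \sum_{x<p\le x+H}\chi(p)e(\varphi(p))\ll\frac1\cL\Big|\int_x^{x+H}e(\varphi(y))\,dy\Big|+o\Big(\frac H\cL\Big)=o\Big(\frac H\cL\Big). \]
The intervals that contain $X$ or $2X$ contribute $O(H/\cL)=o(X/\cL)$ to the seminorm. This settles the case $\gamma=-1$.

In all other cases $H\le X^{1-\delta}$ for some $\delta>0$. Fix a small $\theta$, and let $\mathcal R$ be as in Proposition \ref{prop:I}. Let $M$ run over the numbers $2^jX^\theta\le X^{1/2-\theta}$, $j\ge0$. Let $g_M$ be the indicator of the integers $pn$ with $p\in(M,2M]$ prime and $n\in(X/(2M),2X/M]$ a $2M$-rough integer. The supports of the $g_M$ are disjoint, and on $(X,2X]$ we have
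\[ 1_\cP=1_{\mathcal R}-\sum_Mg_M-1_{\mathcal D}. \]
Here $\mathcal D\subset\mathcal R$ consists of integers of two sorts. Those of the first sort are products of two primes exceeding $X^{1/2-\theta}$. Their number is
\[ \ll\frac X\cL\sum_{X^{1/2-\theta}<p\le\sqrt{2X}}\frac1p\ll\frac{\theta X}\cL, \]
with an absolute implied constant for large $X$. Those of the second sort are divisible by $pp'$ with $M<p\le p'\le2M$ for one of our $M$. The cofactor is $X^\theta$-rough and $\gg X^{2\theta}$, so by Lemma \ref{lem:FL} their number is
\[ \ll_\theta\frac X\cL\sum_M\Big(\sum_{M<p\le2M}\frac1p\Big)^2\ll_\theta\frac X{\cL^2}. \]

Since $\chi$ is completely multiplicative, Proposition \ref{prop:II} and \eqref{eq:mono} give $[1_{(X,2X]}\,g_M\chi\, e(\varphi)]_H=o(X/\cL^2)$, uniformly in $M$. There are $O(\cL)$ values of $M$. Together with Proposition \ref{prop:I}, this yields
\[ \limsup_{X\to\infty}\frac\cL X\,[1_{\cP\cap(X,2X]}\,\chi\,e(\varphi)]_H\ll\theta^{-1}e^{-c/\theta}+\theta, \]
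with constants independent of $\theta$. Let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be any of the sets in (1)--(4). Since $H=o(X)$, the integral on the right of \eqref{eq:def} is $\sim\lambda H|A\cap(X,2X]|$, and the elements of $A$ beyond $2X$ contribute a negligible amount. The usual proof of Weyl's criterion shows that \eqref{eq:def} holds for all $J$ if and only if it holds with $e(ku(n))$ in place of $1_J(\{u(n)\})-|J|$, for all integers $k\ne0$.

Condition \eqref{eq:cond} is unchanged when $(u,H)$ is replaced by $(ku,\lambda H)$. So Theorem \ref{thm:est} shows that (5) implies (1)--(4).

Suppose that (5) fails. Then there are $q\in\Q[x]$ and $C\ge1$ such that $r=u-q$ satisfies $H(X)|r'(X)|\le C$ for arbitrarily large $X$. Hence $r'\to0$, and $|r'|$ is eventually non-increasing. Choose $k\in\N$ with $kq\in\Z[x]$, and let $\lambda=1/(8kC)$. For these $X$ and all $x\ge X$, the function $kr$ varies by at most $1/8$ on $I=(x,x+\lambda H]$. Therefore $|\sum_{n\in A\cap I}e(ku(n))|\ge\frac12|A\cap I|$, and each of (1)--(4) fails.
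\end{proof}

\section{Applications}\label{sec:app}

We now pass from short intervals to the index $n$ of the prime $p_n$.

\subsection{Blocks of consecutive primes}

\begin{Lemma}\label{lem:mult}
Let $u$ and $H$ be as in Theorem \ref{thm:est}. Let $c_n$ be complex numbers, possibly depending on $X$, such that $|c_n|\le1$ and $c_{n+1}-c_n=o(\cL/H)$ uniformly for $X<p_n\le2X$. Then
\[ \sum_{X<p_n\le2X}c_ne(u(p_n))=o(X/\cL). \]
\end{Lemma}

\begin{proof}
Let $\pi_x$ be the number of primes in $(x,x+H]\cap(X,2X]$. On these primes $c_n$ varies by $o(\pi_x\cL/H)$. Averaging over $x$, we bound the sum by
\[ [1_{\cP\cap(X,2X]}\,e(u)]_H+o\Big(\frac\cL{H^2}\int_\R\pi_x^2\,dx\Big). \]
By Lemma \ref{lem:FL} and \eqref{eq:pairs}, the integral is $O(XH^2/\cL^2)$. Now use Theorem \ref{thm:est}.
\end{proof}

\begin{Theorem}\label{thm:blocks}
Let $u\in\mathbf U$ be subpolynomial, with $|u(x)-q(x)|\gg x/\log^2x$ for every $q\in\Q[x]$.
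\begin{enumerate}
\item If $L\le N$ and $L/\log N\to\infty$, then for all but $o(N)$ integers $n\le N$ the points $u(p_{n+1}),\dots,u(p_{n+L})$ have discrepancy $o(1)$ mod $1$.
\item For every real sequence with $y_{n+1}-y_n=o(1/\log n)$, the sequence $(u(p_n)+y_n)$ is uniformly distributed mod $1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By L'Hospital's rule, $|u'-q|\gg\log^{-2}x$ for all $q\in\Q[x]$. So \eqref{eq:cond} holds however slowly $H/\cL^2$ tends to infinity. Fix an integer $k\ne0$. Applying Lemma \ref{lem:mult} on dyadic ranges, we get
\begin{equation}\label{eq:mult}
\sum_{n\le N}c_ne(ku(p_n))=o(N)\quad\text{whenever}\quad |c_n|\le1,\quad\max_{n\ge\sqrt N}|c_{n+1}-c_n|=o(1/\log N).
\end{equation}
Here $c_n$ may depend on $N$. Part (2) is the case $c_n=e(ky_n)$.

For (1), choose unimodular $\epsilon_1,\dots,\epsilon_N$, and put $\epsilon_n=0$ for other $n$, so that
\[ \frac1L\sum_{n\le N}\Big|\sum_{j=1}^Le(ku(p_{n+j}))\Big|=\sum_{m\le2N}c_me(ku(p_m)),\qquad c_m=\frac1L\sum_{j=1}^L\epsilon_{m-j}. \]
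Since $|c_{m+1}-c_m|\le2/L$, this is $o(N)$ by \eqref{eq:mult}. The Erd\H os--Tur\'an inequality completes the proof.
\end{proof}

\subsection{Joint distribution of $n$ and $p_n$}
Let $W$ be a weight function as in \cite[Theorem 1.6]{BKS25}. Thus $W$ lies in every maximal Hardy field, $W\to\infty$, and $W'$ is positive and non-increasing.

\begin{Corollary}
Let $u$ be as in Theorem \ref{thm:blocks}, and let $v\in\mathbf U$ satisfy $\log W\prec v\prec x/\log x$. Then $(v(n),u(p_n))$ is uniformly distributed in $\T^2$ with respect to the weights $W'(n)$.
\end{Corollary}

\begin{proof}
We have $v'=o(1/\log x)$. If $j,k\in\Z$ and $k\ne0$, then $jv(n)+ku(p_n)$ is uniformly distributed by Theorem \ref{thm:blocks}(2). By partial summation it remains so with the weights $W'(n)$. The case $k=0$, $j\ne0$ is the weighted criterion \cite[Theorem 1.6]{BKS25} recalled in the introduction.
\end{proof}

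\begin{Theorem}\label{thm:powers}
Let $a,b>0$ be non-integers with $\min(a,b)<1$. For all real $(\alpha,\beta)\ne(0,0)$, the sequence $(\alpha n^a+\beta p_n^b)$ is uniformly distributed mod $1$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:old} we may assume $\alpha\beta\ne0$. By Weyl's criterion, it suffices to show that $e(\alpha n^a+\beta p_n^b)$ has mean zero for all such $\alpha,\beta$.

If $b>1$, then $a<1$ and Theorem \ref{thm:blocks}(2) applies.

If $a\le b<1$, apply Lemma \ref{lem:mult} with $u=\beta x^b$, $c_n=e(\alpha n^a)$ and $H=X^{1-b}\cL^{b/2}$. This is allowed because $c_{n+1}-c_n\ll(X/\cL)^{b-1}=o(\cL/H)$.

Finally let $b<\min(a,1)$. Take $H=X^\kappa$ with $\max(0,1-a)<\kappa<1-b$. Freezing $e(\beta p_n^b)$ on intervals of $n$ of length $H$, we get
\[ \sum_{X<n\le2X}e(\alpha n^a+\beta p_n^b)\ll[1_{(X,2X]}(n)\,e(\alpha n^a)]_H+H\sum_{n\le2X}(p_{n+1}^b-p_n^b). \]
The first term is $o(X)$ by Theorem \ref{thm:est}. The second is $O(H(X\cL)^b)=o(X)$.
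\end{proof}

Our method does not reach the case where both exponents exceed $1$.

\subsection{Ergodic averages and sets of differences}

\begin{Corollary}
Let $a,b$ be as in Theorem \ref{thm:powers}. For commuting unitary operators $U_1,U_2$ on a Hilbert space, the averages
\[ \frac1N\sum_{n\le N}U_1^{\lfloor n^a\rfloor}U_2^{\lfloor p_n^b\rfloor} \]
converge strongly to the projection onto the jointly invariant vectors. Consequently, if $E\subset\Z^2$ has positive upper Banach density, then $(\lfloor n^a\rfloor,\lfloor p_n^b\rfloor)\in E-E$ for infinitely many $n$.
\end{Corollary}

\begin{proof}
By the spectral theorem, we must show that $e(\alpha\lfloor n^a\rfloor+\beta\lfloor p_n^b\rfloor)$ has mean zero for $(\alpha,\beta)\notin\Z^2$. This sequence equals $e(\alpha n^a+\beta p_n^b)\,G(n^a,p_n^b)$, where $G(s,t)=e(-\alpha\{s\}-\beta\{t\})$ is Riemann integrable on $\T^2$. Since $(n^a,p_n^b)$ is uniformly distributed, we may replace $G$ by a trigonometric polynomial with an arbitrarily small mean error. Each resulting term has mean zero by Theorem \ref{thm:powers}. The second statement follows by Furstenberg's correspondence principle.
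\end{proof}

\subsection{Benford's law}
A positive sequence $(x_n)$ is called \emph{Benford} if $(\log_{10}x_n)$ is uniformly distributed mod $1$. Theorem \ref{thm:blocks}(1) and Stirling's formula give a local version of this property for $2^p-1$, $p!$ and $p^p$. If $L\le N$ and $L/\log N\to\infty$, their leading digits have asymptotically the Benford frequencies in almost every block of $L$ consecutive primes starting below $p_N$.

We end with the question from \cite{BKS25}.

\begin{Theorem}\label{thm:benford}
For all real $(t_1,t_2)\ne(0,0)$, the sequence $(n!)^{t_1}(p_n\#)^{t_2}$ is Benford. In particular, for $a,b\in\{1,\dots,9\}$, the set of $n$ for which $n!$ begins with the digit $a$ and $p_n\#$ begins with $b$ has natural density $\log_{10}(1+1/a)\log_{10}(1+1/b)$.
\end{Theorem}

\begin{proof}
The case $t_1+t_2\ne0$ is \cite[Theorem 4.25]{BKS25}. So it suffices to show that $e(y_n)$ has mean zero when $y_n=t\log(p_n\#/n!)$ and $t\ne0$.

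Let $G$ be the inverse function of the logarithmic integral, and put $g(x)=\log(G(x)/x)$. We have $G'=\log G$ and $x=G/\log G+(1+o(1))G/\log^2G$. Hence
\[ g'(x)=\frac{x\log G-G}{xG}\sim\frac1{x\log x}. \]
It follows that $\|tg(n)\|\ge\log^{-2}N$ for all but $O(N/\log N)$ integers $n\in(N,2N]$.

The prime number theorem with its classical error term gives $y_n-y_{n-1}=tg(n)+O(\log^{-10}n)$. With $L=\lfloor\log^3N\rfloor$, we thus have $y_{n+j}-y_n=jtg(n)+o(1)$ uniformly for $j\le L$ and $N<n\le2N$. Therefore
\[ \Big|\sum_{N<n\le2N}e(y_n)\Big|\le\frac1L\sum_{N<n\le2N}\Big|\sum_{j=1}^Le(jtg(n))\Big|+o(N)\ll\frac N{\log N}+o(N). \]
This proves the first statement. The second follows from Weyl's criterion in $\T^2$.
\end{proof}

\end{document}
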